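\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pz}{\partial_z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\dg}{\mathfrak d}
\newcommand{\kg}{\mathfrak k}
\newcommand{\lgg}{\mathfrak l}
\newcommand{\ngg}{\mathfrak n}
\newcommand{\sg}{\mathfrak s}
\newcommand{\tg}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Three-dimensional spaces with solvable groups]{Three-dimensional
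homogeneous spaces with solvable transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 17B66; Secondary: 17B30, 17B56, 14C05}
\keywords{Lie algebras of vector fields, homogeneous spaces, solvable Lie
algebras, number of moduli}

\begin{document}
\begin{abstract}
We classify solvable transitive Lie algebras of vector fields on $\C^3$ and
$\R^3$ up to local equivalence, which is the case left out of Doubrov's
classification. The normal forms are produced by a recursion in which every
choice is free, and we describe all equivalences between them. The complex
solvable algebras of dimension $d\ge4$ have exactly $2d-6$ moduli. For every
$n\ge3$ the number of moduli of all $d$-dimensional transitive algebras on
$\C^n$ has order $d^{2-2/(n-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Sophus Lie listed the finite-dimensional Lie algebras of vector fields on the
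line and on the plane, and began the same work in space~\cite{lie}. For
transitive algebras on $\C^3$ and $\R^3$, the non-solvable case was treated by
Doubrov~\cite{dou}. He also showed that the solvable case includes the
description of left ideals of finite codimension in the enveloping algebras of
two-dimensional Lie algebras. For this reason it has since been regarded as
intractable~\cite{sch,azad}.

The aim of this paper is to settle the solvable case. We obtain:
\begin{itemize}
\item normal forms for all solvable transitive algebras on $\C^3$ and $\R^3$,
with a recursive parametrization in which no equations are left to solve
(Theorems~\ref{t:main} and~\ref{t:core});
\item a necessary and sufficient condition for two normal forms to be
equivalent (Theorem~\ref{t:eq});
\item the exact number of moduli, $2d-6$, of the complex solvable algebras of
dimension $d\ge4$ (Theorem~\ref{t:count});
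\item the order of growth, $d^{2-2/(n-1)}$, of the number of moduli of all
$d$-dimensional transitive algebras on $\C^n$, $n\ge3$ (Theorem~\ref{t:high}).
\end{itemize}
So three is the last dimension in which the number of parameters grows linearly
with $d$, as it does in Lie's list on the plane.

The main idea is to build an algebra one power of $y$ at a time. Each step is a
central extension by a space of quasi-polynomials in $x$. Non-zero differential
operators with constant coefficients are surjective on this space, and
therefore the step is never obstructed. The answer is a recursion rather than a
finite table: the number of parameters available at a step depends on the
choices made before it.

Let us compare this with earlier work. The lists of Amaldi~\cite{am},
reproduced in~\cite{azad}, contain undetermined spaces of functions and are
known to have gaps. Schneider~\cite{sch} found the lifts of planar algebras for
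which the projection to the plane has zero kernel. Azad, Biswas and
Ghanam~\cite{abg} described the nilpotent algebras in three variables,
including intransitive ones, by means of generators, without solving the
equivalence problem in general. It is known that solvable transitive algebras
can be written with exponential-polynomial coefficients~\cite{dr,gg}. Our
reduction to a cocycle over a planar algebra follows~\cite{dou}, and adjoining
the semisimple parts of vector fields is Malcev's splitting. In the commutative
case our recursion is a counterpart of the cell decomposition of ideals in
$\C[x,y]$, see~\cite{es,cv}. The exponent in Theorem~\ref{t:high} is the one
found by Brian\c con and Iarrobino~\cite{iar,bi} for Hilbert schemes of points.

Section~\ref{s:constr} contains the normal forms and their parametrization.
Planar algebras are recalled in Section~\ref{s:plane}. The classification is
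proved in Section~\ref{s:class}, and the additional real cases in
Section~\ref{s:real}. Section~\ref{s:eq} deals with equivalence, and
Sections~\ref{s:count} and~\ref{s:high} with the number of moduli.

\section{Normal forms}\label{s:constr}

\subsection{Notation}
Let $\K=\R$ or $\C$. A \emph{transitive algebra} on $\K^n$ is a
finite-dimensional Lie algebra $\g$ of germs of analytic vector fields whose
values at $0$ span $\K^n$. Let $\g_0$ be its stationary subalgebra. Two
transitive algebras are locally equivalent if and only if the pairs $(\g,\g_0)$
are isomorphic, and the same holds for formal vector fields and formal
equivalence~\cite{gs,dr}. So we are free to use formal substitutions.

The \emph{rank} of an ideal is the dimension of the space of its values at $0$.
A non-zero ideal has positive rank, and its orbits form an invariant foliation.
The \emph{socle} $S$ is the sum of all minimal ideals; we denote its rank by
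$\rho$. If $\g$ is solvable, then by Lie's theorem $S$ is abelian, it commutes
with $[\g,\g]$, and its complexification is spanned by common eigenvectors
of~$\g$.

Let $E$ be the algebra of $\K$-valued quasi-polynomials in $x$, that is, of
solutions of homogeneous linear equations with constant coefficients. Its
finite-dimensional $\px$-invariant subspaces are the spaces $\ker P(\px)$, with
$P\in\K[\zeta]$ monic. Each $P(\px)$ maps $E$ onto $E$. Put
\[
L=E\py+E[y]\pz,\qquad D=\ad\px,\qquad \dg=\langle x\px,\ y\py,\ z\pz\rangle .
\]

\begin{df}
A \emph{core} is a finite-dimensional $D$-invariant subalgebra of $L$. A
finite-dimensional subspace of $E[y]$ is \emph{closed} if it is invariant under
$\px$ and $\py$.
\end{df}

All cores and closed subspaces are parametrized in Subsection~\ref{ss:core}.

\subsection{Constructions of solvable algebras}

\begin{ex}\label{ex1}
Take subspaces $\tg_0\subset\tg\subset\dg$ and a $\tg$-invariant core $\kg$
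whose values at $0$ span $\langle\py,\pz\rangle$. Take any linear surjection
$\tau\colon\kg\to\tg/\tg_0$ that vanishes on $[\kg,\kg]+D\kg+[\tg,\kg]$. Put
\[
\g=\K\px+\{T+\xi\mid T\in\tg,\ \xi\in\kg,\ \tau(\xi)=T+\tg_0\}.
\]
This space contains the derived algebra of the solvable algebra
$\K\px+\tg+\kg$, so it is a subalgebra.
\end{ex}

\begin{ex}\label{ex2}
Let $V'\ne0$ be a finite sum of spaces $e^{\mu y}V_\mu$, where
$\mu\in\C\setminus\{0\}$ and the $V_\mu$ are complex closed subspaces. If
$\K=\R$, take $V_{\bar\mu}=\overline{V_\mu}$ and keep only the real functions.
Put
\[
\g=\K\px+\kg+V'\pz\qquad\text{or}\qquad
\g=\langle\px,\py,z\pz\rangle+(V_0+V')\pz,
\]
where $\kg$ is a core whose projection to $E\py$ is $\K\py$, and $V_0$ is a
closed subspace.
\end{ex}

In the next two examples $\K=\R$. Given a complex coordinate $w$ on a real
plane and $\lambda\in\C$, let $T_\lambda$ be the real linear vector field with
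$T_\lambda w=\lambda w$.

\begin{ex}\label{ex3}
Let $w=x+iy$. Take a real subspace $\sg\subset\C$ not contained in $\R$, linear
forms $\chi,\sigma\colon\sg\to\R$, a number $a\in\R$, and a non-empty symmetric
Young diagram $\Lambda\subset\mathbb Z_{\ge0}^2$. Let $V_\Lambda$ be the space
of real polynomials in the span of the $w^p\bar w^q$, $(p,q)\in\Lambda$. Let
$\kappa$ be the least integer with $(\kappa,\kappa)\notin\Lambda$,
$\kappa\ge1$. The algebra $\g$ is spanned by $V_\Lambda\pz$ and
\begin{gather*}
\px-ay|w|^{2\kappa-2}\pz,\qquad \py+ax|w|^{2\kappa-2}\pz,\\
T_\lambda+\bigl(\chi(\lambda)z+\sigma(\lambda)|w|^{2\kappa}\bigr)\pz
\quad(\lambda\in\sg).
\end{gather*}
We take $a=0$ if $(\kappa-1,\kappa)\in\Lambda$, and $\sigma=0$ otherwise. Both
$a$ and $\sigma$ are zero unless $\chi=2\kappa\Re$ on $\sg$. If both are zero,
the field $z\pz$ may be added.
\end{ex}

\begin{ex}\label{ex4}
Let $w=y+iz$ and $\dg'=\R x\px+\{T_\lambda\mid\lambda\in\C\}$. Take a subspace
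$\tg\subset\dg'$ containing an element with non-real $\lambda$. Take a monic
non-constant $P\in\C[\zeta]$, which has to be a power of $\zeta$ if some
element of $\tg$ involves $x\px$. Put
\[
\g=\R\px+\tg+\{f\partial_w+\bar f\partial_{\bar w}\mid f=f(x),\ P(\px)f=0\}.
\]
\end{ex}

A direct check shows that all these algebras are solvable and transitive. We
call them \emph{normal forms}.

\begin{thm}\label{t:main}
Every solvable transitive algebra on $\C^3$ is locally equivalent to an algebra
from Example~\ref{ex1} or~\ref{ex2}. Every solvable transitive algebra on
$\R^3$ is locally equivalent to an algebra from Examples~\ref{ex1}--\ref{ex4}.
\end{thm}

The proof is given in Sections~\ref{s:class} and~\ref{s:real}. The algebras of
Example~\ref{ex1} will be recognized as follows.

\begin{lem}\label{l:rec}
Let $\g\subset\K\px+\dg+L$ be a transitive algebra that contains $\px$ and is
normalized by its projection $\tg$ to $\dg$. Then $\g$ is one of the algebras
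of Example~\ref{ex1}.
\end{lem}
\begin{proof}
The algebra $\hat\g=\g+\tg$ equals $\K\px+\tg+\kg$, where $\kg=\hat\g\cap L$ is
a $\tg$-invariant core. Moreover, $[\hat\g,\hat\g]\subset\g$. Put
$\tg_0=\g\cap\tg$. For $\xi\in\kg$ there is $T\in\tg$ with $T+\xi\in\g$, and it
is unique modulo $\tg_0$. The map $\tau(\xi)=T+\tg_0$ is surjective, and its
kernel $\g\cap\kg$ contains $[\kg,\kg]+D\kg+[\tg,\kg]$.
\end{proof}

\subsection{Parametrization of cores}\label{ss:core}
For $j\ge0$ let $L_j=\{f\pz\mid f\in E[y],\ \deg_yf<j\}$. These ideals of $L$
are invariant under $D$ and $\dg$. The space $Z_j=L_{j+1}/L_j=Ey^j\pz$, which
we identify with $E$, is central in $L/L_j$.

Denote by $\kg_j$ the image of a core $\kg$ in $L/L_j$. Then $\kg_0=\kg$, while
for large $N$ we have $\kg_N=U\py$ with $U=\ker P(\px)$. It is therefore enough
to describe the passage from $\kg_{j+1}$ to $\kg_j$.

Let $\lgg\subset L/L_{j+1}$ be a finite-dimensional $D$-invariant subalgebra,
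and let $\tilde\lgg\subset L/L_j$ be its preimage. A \emph{lift} of $\lgg$ is a
finite-dimensional $D$-invariant subalgebra of $\tilde\lgg$ that projects onto
$\lgg$. Since $Z_j$ is central, $[\tilde\lgg,\tilde\lgg]$ is
finite-dimensional. Hence $[\tilde\lgg,\tilde\lgg]\cap Z_j=\ker Q(\px)$ for a
unique monic polynomial $Q$.

\begin{thm}\label{t:core}\

1. The lifts of $\lgg$ are in bijection with the pairs $(R,\varphi)$, where $R$
is an arbitrary monic polynomial and $\varphi$ is a linear form on $\tilde\lgg$
such that
\begin{equation}\label{e:phi}
\varphi([\tilde\lgg,\tilde\lgg])=0,\qquad
\varphi(fy^j\pz)=\bigl((QR)(\px)f\bigr)(0)\quad(f\in E).
\end{equation}
For every $R$ these forms make up a non-empty affine space over
$(\lgg/[\lgg,\lgg])^*$. The corresponding lift is
\[
\ngg=\{\xi\in\tilde\lgg\mid\varphi(D^i\xi)=0\ \text{for all }i\ge0\}.
\]
The number of parameters in $(R,\varphi)$ equals $\dim\ngg/[\ngg,\ngg]$.

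2. Let $\lgg$ be invariant under $\tg\subset\dg$. If some element of $\tg$
involves $x\px$, replace $E$ by $\K[x]$ throughout, so that $Q$ and $R$ are
powers of $\zeta$. Then $\ngg$ is $\tg$-invariant if and only if $\varphi$ is
supported on the weight space of $x^{\deg QR}y^j\pz$. For every $R$ such forms
make up a non-empty affine space over the dual of the corresponding weight
space of $\lgg/[\lgg,\lgg]$.
\end{thm}
\begin{proof}
1. The two prescriptions in~\eqref{e:phi} agree on
$[\tilde\lgg,\tilde\lgg]\cap Z_j$, and
$\tilde\lgg/([\tilde\lgg,\tilde\lgg]+Z_j)=\lgg/[\lgg,\lgg]$. This gives the
affine space.

As $D$ is locally finite, the formula $\Phi(\xi)(x)=\varphi(e^{xD}\xi)$ defines
a map $\Phi\colon\tilde\lgg\to E$ with $\Phi D=\px\Phi$. It vanishes on
$[\tilde\lgg,\tilde\lgg]$. On $Z_j$ it equals $(QR)(\px)$, which is surjective
with finite-dimensional kernel. So $\ngg=\ker\Phi$ is a lift.

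Conversely, a lift $\ngg$ satisfies $\ngg+Z_j=\tilde\lgg$, and so it contains
$[\ngg,\ngg]=[\tilde\lgg,\tilde\lgg]$. Hence $\ngg\cap Z_j=\ker(QR)(\px)$ for a
unique $R$. Let $\Phi$ be the composition
\begin{equation}\label{e:comp}
\tilde\lgg\longrightarrow\tilde\lgg/\ngg\cong Z_j/(\ngg\cap Z_j)
\xrightarrow{\ (QR)(\px)\ }E,
\end{equation}
and put $\varphi(\xi)=\Phi(\xi)(0)$. The two constructions are mutually
inverse. Finally, $\dim\ngg=\dim\lgg+\deg QR$ and
$\dim[\ngg,\ngg]=\dim[\lgg,\lgg]+\deg Q$. Thus
$\dim\ngg/[\ngg,\ngg]=\dim\lgg/[\lgg,\lgg]+\deg R$.

2. If $\tg$ involves $x\px$, then $\px$ is a commutator in the solvable algebra
$\K\px+\tg+\kg$, for any $\tg$-invariant core $\kg$. So such cores are
polynomial, and nothing is lost in replacing $E$ by $\K[x]$.

In both cases the restriction of $\varphi$ to $Z_j$ is supported on the stated
weight space. If $\ngg$ is invariant, then by~\eqref{e:comp} so is $\varphi$.
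Conversely, if $\varphi$ is supported on one weight space, then so is each
$\varphi D^i$, and their common kernel is invariant. The component of the
stated weight of any solution of~\eqref{e:phi} is again a solution.
\end{proof}

If $\lgg\supset U\py$, where $U\py$ is the projection of $\lgg$ to $E\py$, then
$\ngg\supset U\py$ exactly when $\varphi(U\py)=0$. This fixes $\dim U$ of the
free coordinates of $\varphi$. In this way we obtain all cores of the form
$U\py+V\pz$. For $U=\K$ we obtain all closed subspaces $V$.

\begin{rem}
Here is a single step. Let $j=0$ and $\lgg=\langle\py,\ x\py+y\pz\rangle$, so
that $Q=\zeta$. Choose $R=1$, $\varphi(\py)=a$ and $\varphi(x\py+y\pz)=b$. Then
\[
\ngg=\langle\pz,\ \ \py-ax\pz,\ \ x\py+(y-bx-\tfrac12ax^2)\pz\rangle .
\]
\end{rem}

\section{Solvable Lie algebras on the plane}\label{s:plane}

Let $U=\ker P(\px)$ and $r=\dim U\ge1$. By~\cite{lie} for $\K=\C$
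and~\cite{gko} for $\K=\R$, every solvable transitive algebra $\h$ on the plane
is equivalent to an algebra of one of the following types:
\begin{enumerate}
\item[(0)] $\langle\px,\py\rangle$;
\item[(1)] $\langle\px\rangle+U\py$, where $U\ne\K$;
\item[(2)] $\langle\px,\ y\py\rangle+U\py$, where the roots of $P$ have sum
zero;
\item[(3)] $\langle\px,\ x\px+\alpha y\py\rangle+U\py$, where $P=\zeta^r$ and
$(r,\alpha)\ne(1,0)$;
\item[(4)] $\langle\px,\ x\px+(ry+x^r)\py\rangle+U\py$, where $P=\zeta^r$;
\item[(5)] $\langle\px,\ x\px,\ y\py\rangle+U\py$, where $P=\zeta^r$;
\item[(6)] $\langle\px,\py\rangle+\{T_\lambda\mid\lambda\in\sg\}$, where
$\K=\R$ and $\sg$ is as in Example~\ref{ex3}.
\end{enumerate}
The condition on the roots in type~2 is achieved by a substitution
$y\mapsto e^{\nu x}y$. We fix one representative from this list in each
equivalence class.

In types 1--5 the space $[\h,\h]\cap U\py$ is non-zero and $\px$-invariant, so
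it contains a field $u\py$ with $u(0)\ne0$. In types 3--6 we have
$\px\in[\h,\h]$. The generators listed in types 2--5 besides $\px$ and $U\py$
will be called \emph{dilations}. A dilation $T$ has a diagonal part
$T_s\in\langle x\px,y\py\rangle$. It equals $T$ except in type~4, where
$T-T_s=x^r\py$ commutes with $T_s$. In all cases $[T_s,\h]\subset[\h,\h]$.

\begin{lem}\label{l:aut}
A substitution that fixes the origin and preserves $\h$ is either linear, or
$\h$ is of type 1--5 and the substitution has the form
$(x,y)\mapsto(ax,\ a'y+\phi(x))$ with $\phi'\in U$.
\end{lem}
\begin{proof}
In types 0 and 6, and in types 2, 3, 5 with $r=1$, the socle is
$\langle\px,\py\rangle$. Hence the substitution is linear.

In the other cases the socle lies in $U\py$. Indeed, a minimal ideal either
lies in $U\py$ or commutes with it. The centralizer of $U\py$ is $U\py$, except
in type~4 with $r=1$, where it is $\langle\px,\py\rangle$ and the dilation acts
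on it by a Jordan block.

The substitution preserves the socle and the algebra induced on the $x$-line.
So it has the form $(ax,\ B(x)y+\phi(x))$. The preimage of $a\px$ is
$\px-B^{-1}(B'y+\phi')\py$. Therefore $\phi'/B\in U$, and $B'/B$ is a constant
$\nu$, which is zero unless $y\py\in\h$. If $y\py\in\h$, then $U\py$ is
preserved, being the derived algebra of the kernel of the projection to the
$x$-line. So $\lambda\mapsto(\lambda+\nu)/a$ permutes the roots of $P$. Their
sum is zero, whence $\nu=0$.
\end{proof}

\section{Solvable Lie algebras in space}\label{s:class}

\subsection{Possible cases}
Let $\g$ be a solvable transitive algebra on $\K^3$.

If $\rho=3$, then $S$ is abelian and transitive, so we may take
$S=\langle\px,\py,\pz\rangle$. Then $\g=\g_0+S$, where $\g_0$ is linear and
diagonalizable over $\C$. After a linear substitution either $\g_0\subset\dg$,
or $\K=\R$ and $\g_0\subset\dg'$ contains an element with non-real $\lambda$.
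We get Example~\ref{ex1} with $\kg=\langle\py,\pz\rangle$, or Example~\ref{ex4}
with $P=\zeta$.

The case $\rho=2$ is treated in Subsection~\ref{ss:two}. If $\rho=1$, then $\g$
has a minimal ideal of rank one. Subsections~\ref{ss:coc}--\ref{ss:zero} use
only this property, which always holds over $\C$.

We shall use the following standard \emph{weight argument}. Let an element $T$
of a Lie algebra act locally finitely on a module. Its action on cochains is
$d\iota_T+\iota_Td$ and commutes with $d$. Hence every cocycle is cohomologous
to its component in the generalized $0$-eigenspace of $T$. This applies
successively to several commuting elements. It also applies over $\R$, since
the component in question is real.

\subsection{Reduction to a cocycle}\label{ss:coc}
Put $\cO=\K[[x,y]]$. A character $\chi$ of a planar algebra $\h$ makes $\cO$ an
$\h$-module by $X\cdot f=Xf-\chi(X)f$.

\begin{lem}\label{l:coc}
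Let $\g$ have a minimal ideal of rank one. In suitable coordinates this ideal
consists of fields $f(x,y)\pz$, and $\g$ is one of the algebras
\begin{gather}
\{X+(\chi(X)z+f)\pz\mid X\in\h,\ f\in\cO,\ f+V=c(X)\},\label{e:A}\\
\h+\K z\pz+V\pz.\label{e:B}
\end{gather}
Here $\h$ is a representative from Section~\ref{s:plane}, $\chi$ is a character
of $\h$, $V\ne0$ is a finite-dimensional submodule of $\cO$, and
$c\in Z^1(\h,\cO/V)$. Moreover $\chi(\px)=0$, and $\chi=0$ in type~0 and
in~\eqref{e:B}.
\end{lem}
\begin{proof}
The minimal ideal $I$ is abelian. Choose coordinates in which $\pz\in I$ and
$\g$ projects onto $\h$. Then $I\subset\cO\pz$. Since $[\pz,\g]\subset I$,
every $\xi\in\g$ has the form $X+(pz+q)\pz$ with $p,q\in\cO$.

Let $f\pz$ be a common eigenvector of $\g$ in the complexification of $I$. Then
$f(0)\ne0$ and $Xf-pf=\lambda(\xi)f$. If $\K=\R$, this gives
$X|f|-p|f|=\Re\lambda(\xi)\,|f|$. Replace $z$ by $z/f$ in the complex case and
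by $z/|f|$ in the real case. Now all the coefficients $p$ are constant.

Put $V=\{f\in\cO\mid f\pz\in\g\}$. Suppose that $\g$ contains a field
$(z+q)\pz$. We may assume $q(0)=0$, and then make this field equal to $z\pz$.
Taking brackets with $z\pz$ gives~\eqref{e:B}. Otherwise $p=\chi(X)$ for a
character $\chi$ of $\h$, and we get~\eqref{e:A}. In types 0--2 a substitution
$z\mapsto e^{\lambda x+\mu y}z$, with $\mu=0$ in types 1 and 2, normalizes
$\chi$. In types 3--6 the equality $\chi(\px)=0$ is automatic.
\end{proof}

The \emph{shift} $z\mapsto z+G(x,y)$ adds the coboundary $X\mapsto X\cdot G$ to
$c$. We can make it fix the origin by adding an element of $V$ to $G$. Solving
an equation for $G_x$, we may assume in types 0--5 that $c(\px)=0$. Then
\begin{equation}\label{e:eqv}
\px c(X)=c([\px,X]),\qquad X\in\h .
\end{equation}

\subsection{Types 1--5}
The algebra $[\h,\h]$ acts nilpotently on $V$ and contains some $u\py\ne0$.
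Hence $V\subset E[y]$, and in types 3--5 even $V\subset\K[x,y]$. Let $s$ be the
largest $y$-degree of an element of $V$. The space $V$ is invariant under all
$T_s$, because $T_s$ is the semisimple part of $T$ on $V$.

\begin{lem}\label{l:norm}
Let $\g$ have the form~\eqref{e:A}. If $\chi(U\py)\ne0$, then $c$ is a
coboundary. If $\chi(U\py)=0$, then $c$ is cohomologous to a cocycle with the
following properties.
\begin{enumerate}[\rm(a)]
\item It vanishes on $\px$ and takes values in $E[y]/V$. In types 3--5 it takes
values in $\K[x,y]/V$.
\item We have $\deg_yc(u\py)\le s+1$, and $\deg_yc(T)\le s+2$ for dilations
$T$.
\item The coefficient $\theta(u)$ of $y^{s+1}$ in $c(u\py)$ defines a traceless
endomorphism $\theta$ of $U$ commuting with $\px$.
\item The fields $T_s+\chi(T)z\pz$ normalize $\g$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi(U\py)\ne0$. Subtracting an element of $[\h,\h]$, we find $N=u\py$
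with $\chi(N)\ne0$ and $u(0)=0$. The operator $u\py-\chi(N)$ is invertible on
$\cO$, since the geometric series converges $x$-adically. So it is invertible
on $V$ and on $\cO/V$. As $\ad N$ is nilpotent, $N$ acts invertibly on
cochains. It acts trivially on cohomology, so the cohomology vanishes.

Let $\chi(U\py)=0$. The series $b(u)=\py^{s+2}c(u\py)\in\cO$ is well defined.
Applying $\py^{s+1}$ to the cocycle identity for $u\py$ and $v\py$, we get
$ub(v)=vb(u)$. Some $u\in U$ is invertible in $\cO$, so $b(u)=u\beta$ for a
fixed $\beta\in\cO$. By~\eqref{e:eqv} we have $b(u')=\px b(u)$, that is,
$\beta_x=0$. Subtract the coboundary of a series $G(y)$ with
$G^{(s+3)}=\beta$. Then $\deg_yc(u\py)\le s+1$.

By~\eqref{e:eqv} the map $\theta$ commutes with $\px$, and so it preserves
$U=\ker P(\px)$. The coefficient of $y^{s+2}$ in $G$ is still free, and it
changes $\theta$ by a scalar. This gives (c). The identity
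\[
u\py\,c(T)=T\cdot c(u\py)-c([T,u\py])
\]
completes the proof of (b).

The preimage of $c(\h)$ in $\cO$ is finite-dimensional, and it is
$\px$-invariant by~\eqref{e:eqv}. In types 3--5 the operator $\px$ is nilpotent
on it. This gives (a).

Now apply the weight argument to the dilations, with coefficients in $E[y]/V$
or $\K[x,y]/V$. The semisimple part of the action of $T$ is the action of
$T_s+\chi(T)z\pz$. Passing to the component of weight zero preserves (a)--(c),
and weight zero means (d).
\end{proof}

In the case~\eqref{e:B}, and when $c=0$, the algebra $\g$ is normalized by
$z\pz$ and by all $T_s$. In the remaining case its projection to $\dg$ is
spanned by the fields in (d). So Lemma~\ref{l:rec} always applies, and we get
Example~\ref{ex1}.

\subsection{Type 0}\label{ss:zero}
The space $V$ is invariant under $\px$ and $\py$. Decomposing it into
generalized eigenspaces of $\py$, we get $V=V_0\oplus V'$ as in
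Example~\ref{ex2}, possibly with $V'=0$. This settles the case~\eqref{e:B}.

In the case~\eqref{e:A} let $F$ represent $c(\py)$, so that $F_x\in V$. Since
$\py$ is invertible on $V'$, we can write $F_x=v_0+\py v'$ with $v_0\in V_0$
and $v'\in V'$. Choose $F_0\in E[y]$ with $\px F_0=v_0$, and $G\in\cO$ with
$G_x=v'$. Then $F-F_0-G_y$ does not depend on $x$. We make it zero by adding a
series in $y$ to $G$. Subtracting the coboundary of $G$, we obtain
\[
\g=\K\px+\kg+V'\pz,\qquad \kg=\langle\py+F_0\pz\rangle+V_0\pz .
\]
In both cases $\g$ belongs to Example~\ref{ex2}, or to Example~\ref{ex1} if
$V'=0$.

\subsection{Socle of rank two}\label{ss:two}
Let the orbits of $S$ be the surfaces $x=\mathrm{const}$. We may assume that
$\g$ induces $\langle\px\rangle$ or $\langle\px,x\px\rangle$ on the $x$-line.
Choose $X\in\g$ over $\px$, taking $X\in[\g,\g]$ in the second case. On the
surface $x=0$ choose coordinates $v=(y,z)$ in which $S$ acts by translations,
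and extend them by $Xv=0$. Then $X=\px$. For $f\partial_v\in S$ all the
functions $\px^if(0,v)$ are constant, so $S\subset E\py+E\pz$.

Since $S$ is an ideal of rank two, every $\xi\in\g$ has the form
\[
\xi=(a_0+a_1x)\px+\bigl(M(x)v+c(x)\bigr)\partial_v .
\]
The field $[\px,\xi]-a_1\px=(M'v+c')\partial_v$ lies in $[\g,\g]$, so it
commutes with $S$. Hence $M$ is constant.

If $f\partial_v$ is a common eigenvector of $\g$ in the complexification of
$S$, then $f(0)$ is an eigenvector of all the matrices $M$. These vectors span
$\C^2$. Let $\tg$ be the space of all fields $a_1x\px+Mv\partial_v$ that occur.
After a linear change of $v$ either $\tg\subset\dg$, or $\K=\R$ and $\tg$ is as
in Example~\ref{ex4}.

The algebra $\g$ is now determined by $A=\g\cap\K[[x]]^2\partial_v$ and by a
cocycle $c$ of $\K\px+\tg$ with values in $\K[[x]]^2\partial_v/A$ and
$c(\px)=0$. We have $\px c(T)=0$ for $T\in\tg$. So $A$ and the values of $c$
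have coefficients in $E$. If $\tg$ involves $x\px$, they have coefficients in
$\K[x]$. By the weight argument, after a shift $v\mapsto v+G(x)$ the cocycle
has weight zero, that is, $\tg$ normalizes $\g$. If $\tg\subset\dg$, then
Lemma~\ref{l:rec} applies.

This proves Theorem~\ref{t:main} over $\C$. Over $\R$ two cases remain.

\section{Real case}\label{s:real}

\subsection{Socle of rank two with rotations}
In the notation of Subsection~\ref{ss:two}, let $\tg$ contain
$T=ax\px+T_\lambda$ with $\lambda\notin\R$. In the complex coordinate $w=y+iz$
it acts on vertical fields by $f\mapsto axf'-\lambda f$. This operator is
semisimple, with eigenvalues of the form $aj-\lambda$. None of them is zero, so
a cocycle of weight zero vanishes.

All these eigenvalues have the same non-zero imaginary part. Hence, on the
complex span of $A$, multiplication by $i$ is a real polynomial in $T$. So $A$
is a $\px$-invariant complex subspace, and we get Example~\ref{ex4}.

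\subsection{Type 6}
Let $\g$ be as in Lemma~\ref{l:coc}, with $\h$ of type~6. Translations lie in
$[\h,\h]$, so $V$ consists of polynomials. For non-real $\lambda\in\sg$, an
eigenspace of $T_\lambda$ in $\C[w,\bar w]$ is spanned either by one monomial
or by all $w^p\bar w^q$ with a fixed $p-q$. In the second case
$\partial_w\partial_{\bar w}$ acts on it as a weighted shift, whose
finite-dimensional invariant subspaces are monomial. Therefore $V=V_\Lambda$.
This settles the case~\eqref{e:B}.

In the case~\eqref{e:A} the cochain complex is a product of finite-dimensional
homogeneous subcomplexes, so the weight argument applies. The character $\chi$
is real. Thus a cocycle of weight zero has the form
\begin{align*}
c|_{\langle\px,\py\rangle}&=\sum_{k\ge1}|w|^{2k-2}
\bigl(a_k(x\,dy-y\,dx)+b_k(x\,dx+y\,dy)\bigr),\\
c(T_\lambda)&=\sum_{k\ge0}\sigma_k(\lambda)|w|^{2k},
\end{align*}
where only those $k$ occur for which $\chi=2k\Re$ on $\sg$. The terms with
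$b_k$ are removed by the coboundaries of $|w|^{2k}$. The cocycle identities
then say that
\[
a_k|w|^{2k-2}\in V,\qquad
\sigma_k(\lambda)\px|w|^{2k}\in V,\qquad
\sigma_k(\lambda)\py|w|^{2k}\in V.
\]
So the terms with $k>\kappa$ vanish. The terms with $k<\kappa$ lie in $V$. If
$(\kappa-1,\kappa)\in\Lambda$, the term with $a_\kappa$ also lies in $V$.
Otherwise $\sigma_\kappa=0$. We have arrived at Example~\ref{ex3}, and
Theorem~\ref{t:main} is proved.\hfill\qed

\section{Equivalence of normal forms}\label{s:eq}

\begin{df}
A normal form is \emph{adapted} in the following cases:
\begin{itemize}
\item $\rho=3$ and $S=\langle\px,\py,\pz\rangle$;
\item $\rho=2$, $S\subset E\py+E\pz$ and $\g\subset\K\px+\tg+E\py+E\pz$, where
$\tg$ is the projection of $\g$ to $\dg$ or $\dg'$;
\item $\rho=1$, $S\subset\cO\pz$, and the projection $\h$ of $\g$ to the plane
is one of the representatives fixed in Section~\ref{s:plane}.
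\end{itemize}
\end{df}

These conditions are checked by computing common eigenvectors. The proof of
Theorem~\ref{t:main} gives an adapted normal form for every $\g$. For $\h$ of
type 1--5 fix a function $\psi\notin U$ with $\psi'\in U$ and $\psi(0)=0$.

\begin{thm}\label{t:eq}
Two adapted normal forms are equivalent if and only if they have the same
$\rho$ and the first is carried to the second as follows.
\begin{enumerate}[\rm(a)]
\item For $\rho=3$: by a linear map.
\item For $\rho=2$: by a substitution $(x,v)\mapsto(ax,\ B_0e^{xM}v)$ with
$B_0\in GL(2,\K)$ and $Mv\partial_v\in\tg$, followed by a shift
$v\mapsto v+G(x)$.
\item For $\rho=1$: both have the same $\h$, and they are related by a
substitution
\[
(x,y,z)\mapsto\bigl(\gamma(x,y),\ be^{\lambda x+\mu y}z\bigr),
\]
followed by a shift $z\mapsto z+G(x,y)$. Here $\gamma$ preserves $\h$ and is
either linear or of the form $(ax,\ a'y+\varepsilon\psi(x))$.
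\end{enumerate}
\end{thm}

A shift only adds a coboundary to the cocycle, so its existence is a linear
condition. The remaining substitutions depend on at most nine constants,
whatever the dimension of $\g$.

\begin{proof}
Sufficiency is clear. An equivalence carries the socle onto the socle, which
gives~(a).

If $\rho=2$, the equivalence also preserves the algebra induced on the
$x$-line. So it has the form $(ax,\ B(x)v+G(x))$. The preimage of $a\px$ is
$\px-B^{-1}(B'v+G')\partial_v$. Hence $B^{-1}B'$ is a constant matrix $M$ with
$Mv\partial_v\in\tg$. This gives~(b).

If $\rho=1$, the equivalence has the form $(\gamma(x,y),\ B(x,y)z+G(x,y))$.
Here $\gamma$ is an equivalence of the planar algebras, so they coincide, and
$\gamma$ is described by Lemma~\ref{l:aut}. In the non-linear case write
$\phi=\varepsilon\psi+u$ with $u\in U$ and $u(0)=0$. The field $u\py$ lifts to
$\g_0$, and the flow of this lift preserves $\g$. Composing with it, we remove
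$u$.

In both algebras the coefficient of $z\pz$ in every field is constant. Hence
$X\log B$ is a constant for every $X\in\h$. This is a character of $\h$, so it
vanishes on $[\h,\h]$. Except in type~0, the latter contains a non-zero field
$u\py$. In all cases, therefore, both partial derivatives of $\log B$ are
constant.
\end{proof}

\section{Number of moduli in dimension three}\label{s:count}

From now on $\K=\C$. Consider the variety of Lie brackets on $\C^d$ for which a
fixed subspace of codimension $n$ is a subalgebra containing no non-zero ideal.
The linear group preserving this subspace acts on the variety, and its orbits
are the equivalence classes of $d$-dimensional transitive algebras on $\C^n$.
The \emph{number of moduli} $\mu_n(d)$ is the maximum, over irreducible
invariant locally closed subsets $Y$, of the codimension of a generic orbit in
$Y$. Using only solvable brackets, we define $\mu_n^{\rm s}(d)$.

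As usual, a $b$-dimensional algebraic family whose equivalence classes have
dimension at least $e$ contributes at most $b-e$ moduli. If they have dimension
at most $e$, it contributes at least $b-e$.

\begin{thm}\label{t:count}
For every $d\ge4$ we have $\mu_3^{\rm s}(d)=2d-6$.
\end{thm}

\subsection{Lower bound}
Consider the $(2d-2)$-dimensional family
\[
\g=\langle\px,\ e^{\lambda_ix}(\py+b_i\pz)\mid i=1,\dots,d-1\rangle,
\]
where the $\lambda_i$ are distinct and non-zero and the $b_i$ are distinct. An
equivalence preserves $A=[\g,\g]$, permutes the eigenlines of $\g$ in $A$, and
preserves $A\cap\g_0$. So, up to order, it preserves the $\lambda_i$ up to a
common factor, and the points $b_i$ of the projective line
$\mathbb P(A/A\cap\g_0)$ up to $PGL(2,\C)$. The classes have dimension at
most~$4$, and hence $\mu_3^{\rm s}(d)\ge2d-6$.

\subsection{Upper bound}
Over $\C$ every solvable $\g$ has the form~\eqref{e:A} or~\eqref{e:B}. Put
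$m=\dim V$. The families below are algebraic, since a solution of a given
equation with constant coefficients is determined by finitely many Taylor
coefficients. We split each of them into finitely many parts on which all the
dimensions that occur are constant.

Comparing lexicographically lowest Taylor monomials, we see that non-zero
finite-dimensional subspaces $A,B\subset E[y]$ satisfy
\begin{equation}\label{e:prod}
\dim AB\ge\dim A+\dim B-1 .
\end{equation}

Let $\kg$ be a core with projection $U\py\ne0$ and with
$\kg\cap E[y]\pz=V\pz$. Put $V_j=\py^jV$, $W_j=V_j\cap E$ and $w_j=\dim W_j$.
Then $UW_{j+1}\subset W_j$ and $m=w_0+\dots+w_s$, with all summands positive.
In particular $s\le m-1$. The algebra $\kg_j$ is an extension of $U\py$ by a
copy of $V_j$, and $[\kg_j,\kg_j]$ contains a copy of $UV_{j+1}$.

By Theorem~\ref{t:core}, step $j$ in the construction of $U\py+V\pz$ has
$\dim V_j-\dim UV_{j+1}\le w_j$ parameters. If $V$ consists of polynomials,
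then $R$ is discrete and there are at most $w_{j+1}$ parameters. Thus
\begin{equation}\label{e:V}
\text{for fixed $U$ the space $V$ has at most $m$ parameters,}
\end{equation}
and a polynomial $V$ has at most $m-1$.

\subsection*{Type 0}
Here $V=\bigoplus e^{\lambda_ix+\mu_iy}V^i$, where the $V^i$ are closed spaces
of polynomials. A summand of dimension $m_i$ has at most $m_i+1\le2m_i$
parameters. In the case~\eqref{e:B} we get at most $2m=2d-6$.

In the case~\eqref{e:A} we have $d=m+2$. By the Poincar\'e lemma,
\[
H^1(\h,\cO/V)\cong H^2(\h,V)\cong V/(\px V+\py V).
\]
The dimension of this space is at most $m_0=\dim(V\cap\C[x,y])$. If $m_0\ge1$,
then after rescaling $z$ we have at most $2(m-m_0)+(m_0-1)+(m_0-1)=2d-6$
parameters. If $m_0=0$, then $c$ is trivial, and a linear substitution makes
one exponent equal to $x$. This leaves at most $2m-2=2d-6$ parameters.

\subsection*{Types 1--5, split algebras}
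These are the algebras~\eqref{e:B}, and the algebras~\eqref{e:A} with $c=0$. In
types 1 and 2, rescaling $x$ leaves at most $r-1$ parameters in $U$. In type~1
the character $\chi$ lies in $(U/\px U)^*$, which has dimension at most one,
and it is normalized by rescaling $y$. In type~2 it has one parameter. In types
3--5 the pair $(\h,\chi)$ has at most two parameters, and $V$ is polynomial.
By~\eqref{e:V} the total is in all cases at most $d-2\le2d-6$.

\medskip
From here on $c$ is not a coboundary, and it is normalized as in
Lemma~\ref{l:norm}. Rescaling $z$ multiplies $c$ by a constant, which removes
one parameter. The algebra $\kg=\g\cap L$ is a core with projection $U\py$, and
it is built in the steps $j=s+1,\dots,0$.

\subsection*{Type 1}
Here $\g=\C\px+\kg$ and $2d-6=2r+2m-4$. Step $j$ has
$r+\dim V_j-\dim[\kg_j,\kg_j]$ parameters. For $j<s$ this is at most $w_j+1$,
by~\eqref{e:prod}.

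We claim that steps $s+1$ and $s$ together have at most $r+w_s$ parameters.
This is clear if $\theta=0$. Otherwise $\theta$ has at most $r-1$ parameters
and is not scalar. Let $\lambda$ be one of its eigenvalues. The space
$[\kg_s,\kg_s]$ contains all fields $(u\theta(v)-v\theta(u))y^s\pz$, and hence
a copy of $\ker(\theta-\lambda)\cdot\operatorname{im}(\theta-\lambda)$.
By~\eqref{e:prod} its dimension is at least $r-1$. So step $s$ has at most
$w_s+1$ parameters, and the claim follows.

Adding $r-1$ for $U$ and subtracting $1$, we get at most $2r+m+s-2$ parameters.
This is enough if $s\le m-2$. If $s=m-1$, then all $w_j$ equal $1$, and we have
to save one more parameter.

If $U\not\subset V$, the coboundary $u\py\mapsto u$ of $y$ is non-zero, and it
is linearly independent of $c$. So the substitutions $z\mapsto bz+b'y$, which
preserve our normalization, have two-dimensional orbits. If $U\subset V$, then
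$r=1$, $\theta=0$, and $U^sW_s=W_0=U$. So the root of the linear polynomial $R$
at step $s$ is determined by $U$.

\subsection*{Type 2}
Here $2d-6=2r+2m-2$ and $V=\bigoplus W_jy^j$. As $c\ne0$ has weight zero, the
number $\beta=\chi(y\py)$ is an integer between $0$ and $s+2$. Moreover,
\[
c(u\py)=c_1(u)y^{\beta-1},\qquad c(y\py)=gy^\beta .
\]
The map $c_1\colon U\to E/W_{\beta-1}$ commutes with $\px$, which gives $r$
parameters (none if $\beta=0$). The condition $g'\in W_\beta$ gives one
parameter modulo $W_\beta$. The total is at most
$(r-1)+m+(r+1)-1\le2r+2m-2$.

\subsection*{Types 3--5}
All fields are polynomial, of degree bounded in terms of $d$. The cocycle is
determined by $c(x^{r-1}\py)$ and by its values on dilations.

Consider first type~5, and type~3 with $\alpha$ outside a finite set depending
on $d$. Then distinct monomials of bounded degree have distinct weights. So $V$
is monomial, each of the above values is a multiple of one monomial, and $\chi$
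is determined by these monomials and $\alpha$. Counting $\alpha$, we have at
most $3-1\le2d-6$ parameters.

In the remaining cases $\h$ and $\chi$ range over finite sets, and
$2d-6=2r+2m-2$. The weight spaces of $U\py$ are one-dimensional. So by part~2
of Theorem~\ref{t:core} step $j$ has at most $1+w_{j+1}$ parameters, and $\kg$
has at most $s+2+m-w_0$. If $r=1$, then $\theta=0$ and there is one less.

Given $\kg$, the value $c(T)$ is determined up to a class $f+V$ with
$f_x,f_y\in V$. The map $f+V\mapsto f_y\in V/\py V$ has one-dimensional kernel
on such classes, so they form a space of dimension at most $w_0+1$. The total
is at most $m+s+2\le2m+1$ if $r\ge2$, and at most $2m$ if $r=1$. Both numbers
are at most $2r+2m-2$. Theorem~\ref{t:count} is proved.\hfill\qed

\begin{rem}
The non-solvable families listed in~\cite{dou} have at most $d-3$ continuous
parameters. Granting those lists, which we do not use elsewhere, it follows
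that $\mu_3(d)=2d-6$ as well.
\end{rem}

\section{Number of moduli in higher dimensions}\label{s:high}

\begin{thm}\label{t:high}
For every $n\ge3$ there are positive constants $c_n$ and $C_n$ such that, for
all sufficiently large $d$,
\[
c_n\,d^{\,2-2/(n-1)}\le\mu_n^{\rm s}(d)\le\mu_n(d)\le C_n\,d^{\,2-2/(n-1)} .
\]
\end{thm}

Thus the growth is superlinear for $n\ge4$, but it is never quadratic. Without
transitivity, already the problem of classifying nilpotent algebras in four
variables is wild~\cite{bp}.

The lower bound uses Iarrobino's construction~\cite{iar}. For the upper bound
we use deformation cohomology, as in~\cite{rim}, and restriction to two
variables, an idea applied to Hilbert schemes in~\cite{rs}. Put $k=n-1$ and
$F=\C[x_1,\dots,x_k]$.

\begin{lem}\label{l:borel}
Let $M\subset F$ be a subspace of dimension at most $d$. For a generic
two-dimensional space $\bg$ of constant vector fields, the subspace $M^\bg$ of
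functions killed by $\bg$ has dimension $O(d^{1-2/k})$. The implied constant
depends only on $k$.
\end{lem}
\begin{proof}
Let $\delta$ be the generic, and so the minimal, value of $\dim M^\bg$. Every
$GL(k,\C)$-translate of $M$ meets $\C[x_1,\dots,x_{k-2}]$ in dimension at least
$\delta$. This is a closed condition in a Grassmannian. So it holds for a
Borel-fixed point $M'$ in the closure of the orbit of $M$. The space $M'$ is
spanned by monomials and is invariant under $x_j\partial_i$ for $i<j$.

Put $q=\lceil d^{1/k}\rceil$ and count the monomials $f\in M'$ in
$x_1,\dots,x_{k-2}$. At most $(2q)^{k-2}$ of them have all exponents less than
$2q$. If $x_i^{2q}$ divides $f$, then $M'$ contains the $q^2$ monomials
$fx_i^{-a-b}x_{k-1}^ax_k^b$ with $0\le a,b<q$. For fixed $i$ each of these
determines $f$. Hence $\delta\le(2q)^{k-2}+(k-2)d/q^2$.
\end{proof}

\subsection{Upper bound}
We use the complex introduced in~\cite{dou},
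\[
C^i=\{\omega\in C^i(\g,\g)\mid\omega(\wedge^i\g_0)\subset\g_0\}.
\]
The tangent space to our variety at $(\g,\g_0)$ lies in $Z^2(C)$, and the
tangent space to the orbit is $B^2(C)$. So it suffices to bound $\dim H^2(C)$.

This dimension is upper semicontinuous. The graded algebra associated with the
filtration of $\g$ by order of vanishing lies in the closure of the orbit. We
may therefore assume that $\g$ is a graded algebra of polynomial vector fields
containing the space $\ag$ of constant fields.

If $\g$ is semisimple, its Killing form pairs the components of opposite
degrees. Then all coefficients have degree at most two, and $d$ is bounded. So
we may assume that $\g$ has a non-zero abelian ideal. Since $\ag$ acts
nilpotently, this ideal contains a non-zero constant field, say $\partial_n$.
Then $(\ad\partial_n)^2\g=0$. Thus, as a module over
$\langle\partial_1,\dots,\partial_k\rangle$, the algebra $\g$ embeds in
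$F^{2n}$. It has a filtration with at most $2n$ quotients, each embedded in
$F$. By Lemma~\ref{l:borel} there is a plane $\bg\subset\ag$ with
\begin{equation}\label{e:inv}
\dim\g^\bg=O(d^{1-2/k}).
\end{equation}

The $\g$-module $\mathcal W$ of all formal vector fields is coinduced from the
$\g_0$-module $\g/\g_0$. By Shapiro's lemma~\cite[\S1.5]{fuks}, the kernel of
the natural surjection $C(\g,\mathcal W)\to C(\g_0,\g/\g_0)$ is acyclic. This
kernel contains $C$, with quotient $C(\g,\mathcal W/\g)$. Hence
$H^2(C)\cong H^1(\g,\mathcal W/\g)$.

A cocycle that vanishes on $\ag$ is a homomorphism of $\ag$-modules, so
\[
\dim H^1(\g,\mathcal W/\g)\le
\dim H^1(\ag,\mathcal W/\g)+\dim\Hom_\ag(\g,\mathcal W/\g).
\]
By the Poincar\'e lemma the first summand equals $\dim H^2(\ag,\g)=O(d)$. The
second is at most
\[
\dim\Hom_\ag(\g,\mathcal W)+\dim H^1(\ag,\End\g)=nd+\dim H^1(\ag,\End\g).
\]

Let $h^i=\dim H^i(\bg,\End\g)$. The module $\End\g$ is self-dual, so $h^2=h^0$.
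The Euler characteristic is zero, so $h^1=2h^0$. The Hochschild--Serre sequence
now gives
\[
\dim H^1(\ag,\End\g)\le h^1+(n-2)h^0=nh^0 .
\]
Finally, the $\bg$-module $\g$ has $d$ composition factors, all trivial.
Therefore $h^0=\dim\Hom_\bg(\g,\g)\le d\dim\g^\bg$. By~\eqref{e:inv} we obtain
$\dim H^2(C)=O(d^{2-2/k})$.

\subsection{Lower bound}
Let $e$ be the largest integer with $\dim F_{\le e}\le d-k$, and let $N$ be the
dimension of the space $F_e$ of forms of degree $e$. For a subspace
$H\subset F_e$ of dimension $\lfloor N/2\rfloor$ put
\[
V=F_{<e}+H+\langle e^{x_1},e^{2x_1},\dots,e^{qx_1}\rangle,\qquad
\g=\langle\partial_1,\dots,\partial_k\rangle+V\partial_n,
\]
where $q\ge0$ is chosen so that $\dim\g=d$.

For large $d$ the space $V$ contains all linear functions. Then the ideal
$V\partial_n$ is its own centralizer, and so it contains the socle. It consists
of all fields in $\g$ tangent to the orbits of the socle. Hence it is preserved
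by equivalences.

Thus the annihilator of $V$ in $\C[\partial_1,\dots,\partial_k]$ is an
invariant of $\g$ up to $GL(k,\C)$. Since $V$ is the full solution space of its
annihilator, the equivalence classes in our family have dimension at most
$k^2$. Therefore $\mu_n^{\rm s}(d)\ge\lfloor N^2/4\rfloor-k^2$. As $N$ has
order $d^{1-1/k}$, Theorem~\ref{t:high} follows.\hfill\qed

\appendix
\section{Summary of results}

The table shows where the adapted normal forms are found. The cores and closed
subspaces in Examples~\ref{ex1} and~\ref{ex2} are given by
Theorem~\ref{t:core}.

\begin{center}
\begin{tabular}{c|l|l|l}
$\rho$ & Normal form over $\C$ and $\R$ & Only over $\R$ & Equivalence\\ \hline
3 & Example~\ref{ex1}, $\kg=\langle\py,\pz\rangle$, $\tg_0=\tg$
  & Example~\ref{ex4}, $P=\zeta$ & Theorem~\ref{t:eq}(a)\\
2 & Example~\ref{ex1}, $\kg\subset E\py+E\pz$
  & Example~\ref{ex4} & Theorem~\ref{t:eq}(b)\\
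1 & Examples~\ref{ex1} and~\ref{ex2}
  & Example~\ref{ex3} & Theorem~\ref{t:eq}(c)
\end{tabular}
\end{center}

\end{document}
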